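\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{assumpt}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def \supp {\operatorname{supp}}
\def \rank {\operatorname{rank}}
\def \ind {\operatorname{ind}}
\def \loc {\operatorname{loc}}
\def \Real {{\mathbb R}}
\def \Sphere {{\mathbb S}}
\def \Complex {{\mathbb C}}
\def \hh {{\mathcal H}}
\def \kk {{\mathcal K}}

\title[Weyl asymptotics for resonances]
{Weyl asymptotics for the resonances of real potentials supported in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq 3$ be odd, and let $V$ be a bounded real potential which is
supported in a ball of radius $a$ and occupies that ball up to its
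boundary. Under a mild condition on the sign changes of $V$, the
resonance-counting function of $-\Delta+zV$ is asymptotic to $c_da^dr^d$
for all $z$ outside a set of Hausdorff dimension zero. The potential need
not be symmetric or of one sign, and may vanish to infinite order at the
boundary.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the asymptotic number of resonances of a
Schr\"odinger operator in odd dimension $d\geq3$. Let $B_a$ be the open ball
of radius $a$ centered at the origin, let $V$ be bounded and vanish outside
$B_a$, and let $N_V(r)$ be the resonance-counting function of $-\Delta+V$.
Our aim is to prove the Weyl law
\begin{equation}\label{eq:weyl}
\lim_{r\rightarrow\infty}\frac{N_V(r)}{r^d}=c_da^d
\end{equation}
for almost all multiples of a \emph{given} real potential. The constant
$c_d$ is defined in (\ref{eq:cd}). By \cite{stefanov}, no larger limit is
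possible.

Recall that $R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}$, defined for large
$\Im\lambda$, continues meromorphically to $\Complex$ as an operator from
compactly supported $L^2$ functions to $L^2_{\loc}$. Its poles are the
resonances, and $N_V(r)$ counts those of modulus less than $r$, with
multiplicity. See \cite{dz,zwsurvey} for background.

In dimension one, $N_V(r)\sim 4ar/\pi$ whenever $[-a,a]$ is the convex hull
of the support, whatever the profile of $V$ \cite{zw1,froese,simon}. For
$d\geq3$, Zworski proved the bound $N_V(r)\leq C(1+r^d)$ \cite{zwodd}, and
proved (\ref{eq:weyl}) for radial potentials with a jump at $|x|=a$
\cite{zwrp}; see also \cite{stefanov}. The general lower bound for smooth
real potentials is only $\limsup N_V(r)/r>0$ \cite{sb}. Christiansen
\cite{scv} showed that maximal \emph{order} of growth spreads from one
member of a holomorphic family to all members outside a pluripolar set. She
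also showed that it holds for most multiples of a potential bounded below by
the characteristic function of a ball. Later work gave the sharp constant in
the sense of $\limsup$ \cite{sectors,cunningham}. Dinh and Vu \cite{dv}
obtained (\ref{eq:weyl}) for generic members of a family in which one member
satisfies it with a power-saving remainder, their examples of such members
being radial potentials with a jump. Sj\"ostrand \cite{sj} proved a
semiclassical Weyl law near the real axis after a random perturbation
depending on many parameters. These results give no asymptotics for the
multiples of a given non-radial potential. We know of no published example
of a potential, continuous on $\Real^d$, which satisfies (\ref{eq:weyl}).

Let $\Omega_V$ be the largest open subset of $B_a$ on which $V$ is
continuous and has no zeros. We write $|\cdot|$ for the normalized measure
on $\Sphere^{d-1}$.

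\begin{assumpt}[{\bf A1}]
Almost every point of $\partial B_a$ has a neighborhood in which either
$V\geq0$ or $V\leq 0$.
\end{assumpt}

\begin{assumpt}[{\bf A2}]
$\limsup_{\rho\uparrow a}
|\{\omega\in\Sphere^{d-1}:\rho\omega\in\Omega_V\}|=1$.
\end{assumpt}

\begin{thm}\label{thm:main}
Let $d\geq3$ be odd, and let $V\in L^\infty(B_a;\Real)$ satisfy (A1) and
(A2). Then
$$\lim_{r\rightarrow\infty}\frac{N_{zV}(r)}{r^d}=c_da^d$$
for $z\in\Complex\setminus E$, where $E$ has Hausdorff dimension zero. In
particular, this holds for almost every real $z$.
\end{thm}

For example, the theorem applies to $V=\chi f$ if $\chi$ is bounded,
continuous and positive in $B_a$, and $f$ is a real continuous function on
$\overline{B_a}$ which is non-zero almost everywhere on the sphere. The rate
at which $\chi$ vanishes at the boundary is immaterial. By
\cite{sectors,dn}, the law (\ref{eq:weyl}) also determines the limiting
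distribution of the rescaled resonances, and hence their number in sectors.

It is essential that $V$ be real. If $V=x_1+ix_2$ in $B_a$, then
multiplying $z$ by $e^{i\theta}$ merely rotates $zV$. The scattering
determinant is therefore independent of $z$, and so equals $1$; compare
\cite{sownr}. It is also necessary that the support reach the whole sphere.

\begin{thm}\label{thm:converse}
If $V\in L^\infty(B_a;\Complex)$ and $\partial B_a\not\subset\supp V$, then
(\ref{eq:weyl}) is false.
\end{thm}

For real semialgebraic $V$, (A1) is automatic and (A2) is equivalent to
$\partial B_a\subset\supp V$. For such potentials the two theorems thus give
a necessary and sufficient condition.

Along the way we remove, for complex lines, the hypothesis of \cite{dv} on
the remainder.

\begin{thm}\label{thm:lines}
Let $V_0,V_1\in L^\infty(B_a;\Complex)$, and suppose $V_0$ satisfies
(\ref{eq:weyl}). Then so does $V_0+zV_1$, for all $z$ outside a set of
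Hausdorff dimension zero.
\end{thm}

\begin{cor}\label{c:density}
Potentials satisfying (\ref{eq:weyl}) are dense, in the $C^\infty$ topology,
among the smooth real potentials supported in $\overline{B_a}$. The same is
true for complex potentials.
\end{cor}

We do not show that $E=\{0\}$ in Theorem \ref{thm:main}. Thus we do not
settle whether \emph{every} non-zero real potential has maximal growth
\cite{zwsurvey}. We obtain no remainder estimate, and the proof uses the
spherical shape of the outer boundary in an essential way.

As in \cite{lp,vasy,scv}, we study the Birman--Schwinger operator on the
negative imaginary axis. For a potential of variable sign this operator is
symmetric only for an indefinite form, and we use elementary facts about
such forms, which go back to Pontryagin (see \cite{bognar}). They show that
the Birman--Schwinger determinant behaves like a polynomial in $z$ of degree
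$O(r^{d-1})$, even when $z$ is very large. For large $z$, waves cannot enter
$\Omega_V$, so a positive potential can be added there without being
noticed. This allows us to compare $V$ with that positive potential. We then
leave the imaginary axis by a maximum principle along complex curves in the
$(\lambda,z)$ plane. The use of potential theory in the parameter follows
\cite{scv,sectors,dv}, and the sharp majorant is that of
\cite{zwrp,stefanov}.

Section \ref{s:ca} contains some complex analysis, and Section \ref{s:sd}
concerns the scattering determinant. In Section \ref{s:fam} we prove Theorem
\ref{thm:lines} and reduce Theorem \ref{thm:main} to an estimate on the
imaginary axis. That estimate and the remaining results are proved in
Section \ref{s:real}.

By scaling we take $a=1$, and write $B=B_1$ and
$\Complex_+=\{\Im\lambda>0\}$. The values of the positive constants $C$ and
$c$ may differ between occurrences.

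\section{Some complex analysis}\label{s:ca}

If $p(z)=\prod(1+z\mu_j)$ is a polynomial of degree at most $n$, its Mahler
measure is $\mathfrak m(p)=\prod\max(1,|\mu_j|)$. For every $\beta>0$,
\begin{equation}\label{eq:poly}
\begin{gathered}
|p(z)|\leq(1+|z|)^n\mathfrak m(p),\qquad
\max_{0\leq h\leq1}|p(h)|\geq C^{-n}\mathfrak m(p),\\
\max_{\beta\leq y\leq2\beta}|p(iy)|\geq C^{-n},
\end{gathered}
\end{equation}
with $C$ absolute. The last two bounds follow from the Bernstein--Walsh
inequality \cite[Theorem 5.5.7]{ransford}.

We shall use two standard facts about subharmonic functions. First, a
locally bounded sequence $v_k$ of them has a subsequence converging in
$L^1_{\loc}$ to a subharmonic function $v$, and $\limsup v_k\leq v$
pointwise along it \cite[Theorem 4.1.9]{hormander}. The second is Hopf's
lemma. Let $v\leq0$ be subharmonic in a domain whose boundary is smooth near
a point $\lambda_0$. If $v(\lambda)=o(|\lambda-\lambda_0|)$ along the inner
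normal at $\lambda_0$, then $v\equiv0$.

\begin{lemma}\label{l:dimzero}
For all large $k$, let $w_k\geq0$ be superharmonic in $|z|<2^k$. Suppose
that the mean $\delta_k$ of $w_k$ over $|z|=2$ tends to $0$. Then
$w_k(z)\rightarrow0$ for all $z$ outside a set of Hausdorff dimension zero.
\end{lemma}
\begin{proof}
Put $r=2^k$. The Riesz decomposition is
$w_k=h+\int g(\cdot,\xi)\,d\mu(\xi)$, where $h\geq0$ is harmonic and $g$ is
the Green function of the disc. Averaging gives
$$h(0)+\int\log\frac{r}{\max(2,|\xi|)}\,d\mu(\xi)=\delta_k.$$
Fix $R\geq2$, and let $|z|\leq R$ and $r\geq4R^2$. By Harnack's inequality,
$h$ and the part of $\mu$ in $|\xi|>2R$ contribute at most $3\delta_k$ to
$w_k(z)$. The rest of $\mu$ has mass at most $2\delta_k/\log r$, and
$g(z,\xi)\leq\log(2r)+\log_+|z-\xi|^{-1}$. Hence
$$w_k(z)\leq C\delta_k\Big(1+\frac{U_k(z)}{\log r}\Big),$$
where $U_k(z)$ is the average of $\log_+|z-\xi|^{-1}$ with respect to some
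probability measure in $\xi$.

Let $m$ be a probability measure on $|z|\leq R$ which gives mass at most
$Cs^\alpha$ to each disc of radius $s$, for some $\alpha>0$. By Jensen's
inequality, $\int e^{\alpha U_k/2}dm\leq C$. Therefore
$m\{U_k>\log r\}\leq C2^{-k\alpha/2}$. By the Borel--Cantelli lemma,
$w_k\rightarrow0$ almost everywhere with respect to $m$. The set on which
$w_k\not\rightarrow0$ is Borel and carries no such measure. By Frostman's
lemma \cite[Theorem 8.8]{mattila}, it has dimension zero.
\end{proof}

\section{The scattering determinant and its majorant}\label{s:sd}

On $L^2(B)$, let
$$G_0(\lambda)=1_BR_0(\lambda)1_B,\qquad
T(\lambda)=G_0(-\lambda)-G_0(\lambda).$$
The determinant of the scattering matrix is \cite[Chapter 3]{dz}
\begin{equation}\label{eq:s}
s_V(\lambda)=\det\big(I+(I+VG_0(\lambda))^{-1}VT(\lambda)\big).
\end{equation}
Let $m_\ell$ be the dimension of the space of spherical harmonics of degree
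$\ell$, and put $\nu=\ell+d/2-1$. We have
$m_\ell\sim\kappa_d\ell^{d-2}$, where $\kappa_d=2/(d-2)!$. On the harmonics
of degree $\ell$, the radial kernel of $T(\lambda)$ with respect to
$(s')^{d-1}ds'$ is
\begin{equation}\label{eq:Tkernel}
-i\pi(ss')^{1-d/2}J_\nu(\lambda s)J_\nu(\lambda s').
\end{equation}
So the singular values of $T(\lambda)$ are the numbers
$\sigma_\ell(\lambda)=\pi\int_0^1|J_\nu(\lambda s)|^2s\,ds$, each with
multiplicity $m_\ell$.

For $\tau\geq0$ and $\lambda\in\Complex_+$, set
$$\psi_\tau(\lambda)=2\Re w-2\tau\log\Big|\frac{\tau+w}{\lambda}\Big|,
\qquad w=(\tau^2-\lambda^2)^{1/2},\quad \Re w>0.$$
This function is harmonic in $\lambda$ and homogeneous of degree one in
$(\tau,\lambda)$. Since $(\tau+w)(\tau-w)=\lambda^2$, for $\tau>0$ we have
$$\partial_\tau\psi_\tau(\lambda)=-2\log\Big|\frac{\tau+w}{\lambda}\Big|<0,
\qquad \partial_s\psi_\tau(s\lambda)\big|_{s=1}=2\Re w>0.$$
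Moreover $\psi_0(\lambda)=2\Im\lambda$, and $\psi_\tau(\lambda)\leq-\tau$
for large $\tau$, locally uniformly in $\lambda$. Let $\tau_0$ be the zero
of $\tau\mapsto\psi_\tau(i)$. One checks that $1<\tau_0<2$.

The uniform asymptotics of Bessel functions \cite[Chapter 10]{olver} give
$|J_\nu(\lambda)|^2\leq C_\delta e^{\psi_\nu(\lambda)}$ for
$\delta\leq\arg\lambda\leq\pi-\delta$. Since $\psi_\nu$ increases along
rays,
\begin{equation}\label{eq:sigmaupper}
\sigma_\ell(\lambda)\leq C_\delta e^{\psi_\nu(\lambda)}
\end{equation}
in the same sector. The same asymptotics give, uniformly for $t\geq1$ and
$\ell\geq0$,
\begin{equation}\label{eq:IK}
I_\nu(t)^2\asymp\frac{e^{\psi_\nu(it)}}{\nu+t},\qquad
K_\nu(t)^2\asymp\frac{e^{-\psi_\nu(it)}}{\nu+t}.
\end{equation}

For $\zeta\geq0$, define
$$H(\lambda,\zeta)=\kappa_d\int_0^\infty
(\psi_\tau(\lambda)-\zeta)_+\,\tau^{d-2}d\tau,\qquad
H(\lambda)=H(\lambda,0).$$
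The function $H(\lambda)$ is homogeneous of degree $d$, and $H(e^{i\theta})$
is the function $h_d(\theta)$ of \cite{stefanov,dv}. We set
\begin{equation}\label{eq:cd}
c_d=\frac{d}{2\pi}\int_0^\pi H(e^{i\theta})\,d\theta,\qquad
n_0=\kappa_d\int_0^{\tau_0}\tau^{d-2}d\tau.
\end{equation}

\begin{lemma}\label{l:upper}
Let $\Lambda\subset\Complex_+$ be compact. There are numbers
$\epsilon_r\rightarrow0$ such that, for large $r$,
$$r^{-d}\log|s_V(r\lambda)|\leq H(\lambda,\zeta)+\epsilon_r$$
whenever $\lambda\in\Lambda$, $\zeta\geq0$, and $V\in L^\infty(B;\Complex)$
satisfies $\|V\|_\infty\leq r^{3/2}e^{-\zeta r}$. In this range
$s_V(r\lambda)$ is holomorphic in $(\lambda,V)$.
\end{lemma}
\begin{proof}
We have $\|G_0(r\lambda)\|\leq Cr^{-2}$, so $\|VG_0(r\lambda)\|\leq1/2$. By
(\ref{eq:s}) and Weyl's inequality,
$$\log|s_V(r\lambda)|\leq\sum_\ell m_\ell
\log\big(1+2\|V\|_\infty\sigma_\ell(r\lambda)\big).$$
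Now use (\ref{eq:sigmaupper}). For $C$ large, the terms with $\nu\geq Cr$
have a bounded sum. In the others the logarithm is at most
$r(\psi_{\nu/r}(\lambda)-\zeta)_++O(\log r)$, and we obtain a Riemann sum
for $r^dH(\lambda,\zeta)$.
\end{proof}

For fixed $V\in L^\infty(B;\Complex)$ we use two known results
\cite[Proposition 3.2 and Theorem 3.3]{dv}; see also
\cite{stefanov,sectors}. As $r\rightarrow\infty$,
\begin{gather}
\mathcal N_V(r):=\int_0^r\frac{N_V(s)-N_V(0+)}{s}\,ds
=\frac1{2\pi}\int_0^\pi\log|s_V(re^{i\theta})|\,d\theta+O(r^{d-1}),
\label{eq:jensen}\\
\log|s_V(re^{i\theta})|\leq H(re^{i\theta})+O(r^{d-1}\log r)
\quad\text{uniformly for }0\leq\theta\leq\pi.\label{eq:stefanov}
\end{gather}

\begin{lemma}\label{l:criterion}
A potential $V\in L^\infty(B;\Complex)$ satisfies (\ref{eq:weyl}) if and
only if the functions $u_r(\lambda)=r^{-d}\log|s_V(r\lambda)|$ tend to $H$
in $L^1_{\loc}(\Complex_+)$.
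\end{lemma}
\begin{proof}
Since $N_V$ and $\mathcal N_V$ are monotone, (\ref{eq:weyl}) is equivalent
to the convergence of $r^{-d}\mathcal N_V(rs)$ to $c_ds^d/d$ in
$L^1([1,2],ds)$. By (\ref{eq:jensen}) and (\ref{eq:stefanov}), this is
equivalent to $u_r\rightarrow H$ in $L^1$ of the half-annulus
$\{1<|\lambda|<2\}\cap\Complex_+$. By homogeneity, that implies local
convergence in $\Complex_+$.

For the converse we must control the parts of the half-annulus near the real
axis. For a suitable $C$ and large $r$, the function $C-u_r$ is positive and
superharmonic in $\{1/3<|\lambda|<4\}\cap\Complex_+$. Let $0<\theta<\pi/8$,
and consider the domain
$\{1/2<|\lambda|<3,\ \theta<\arg\lambda<\theta+\pi/2\}$. Seen from any point
of a small fixed disc about $\frac32e^{i\pi/4}$, its harmonic measure
dominates a fixed multiple of length on $[1,2]e^{i\theta}$. The integral of
$C-u_r$ over that disc is bounded, so
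$\int_1^2(C-u_r(se^{i\theta}))\,ds$ is bounded uniformly in $r$ and
$\theta$. The same holds for $\theta$ near $\pi$, and the lemma follows.
\end{proof}

\section{Families of potentials}\label{s:fam}

\begin{prop}\label{p:family}
Let $V_0,V_1\in L^\infty(B;\Complex)$, and suppose that
$$r^{-d}\log\max_{|z|\leq1}|s_{V_0+zV_1}(r\lambda)|\rightarrow H(\lambda)
\quad\text{in }L^1_{\loc}(\Complex_+).$$
Then $V_0+zV_1$ satisfies (\ref{eq:weyl}) for all $z$ outside a set of
Hausdorff dimension zero.
\end{prop}
\begin{proof}
Fix a compact set $\Lambda\subset\Complex_+$, and let $r=2^k$. By Lemma
\ref{l:upper}, for large $k$ and $\lambda\in\Lambda$ the function
$$w_{k,\lambda}(z)=H(\lambda)+\epsilon_r
-r^{-d}\log|s_{V_0+zV_1}(r\lambda)|$$
is non-negative and superharmonic in $|z|<r$. By the Poisson inequality, its
mean over $|z|=2$ is at most $3\min_{|z|\leq1}w_{k,\lambda}$. Hence the area
integrals $w_k=\int_\Lambda w_{k,\lambda}$ satisfy the hypothesis of Lemma
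\ref{l:dimzero}.

Let $\Lambda$ run through an exhaustion of $\Complex_+$. We find that, for
$z$ outside a set of dimension zero,
$r^{-d}\log|s_{V_0+zV_1}(r\lambda)|\rightarrow H$ in $L^1_{\loc}$ along
$r=2^k$. Since $H$ is homogeneous, this holds along all $r$. Now apply Lemma
\ref{l:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
The quantity in the hypothesis of Proposition \ref{p:family} is at least
$r^{-d}\log|s_{V_0}(r\lambda)|$, and at most $H(\lambda)+\epsilon_r$. So
that hypothesis follows from Lemma \ref{l:criterion}.
\end{proof}

Knowledge of $s_V$ on the imaginary axis alone does not suffice for Lemma
\ref{l:criterion}, because $H$ is not harmonic. We shall use the dependence
on exponentially small couplings as well. Put
$$\Phi_r(\lambda,\zeta)=r^{-d}\log\max_{|z|\leq e^{-\zeta r}}
|s_{zV}(r\lambda)|.$$
This is non-negative, since $s_0=1$, and is non-increasing in $\zeta$.

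\begin{prop}\label{p:propagate}
Let $V\in L^\infty(B;\Complex)$, and suppose that for each $\zeta>0$
\begin{equation}\label{eq:axis}
\liminf_{t\rightarrow\infty}\Phi_t(i,\zeta)\geq H(i)-n_0\zeta.
\end{equation}
Then $zV$ satisfies (\ref{eq:weyl}) for all $z$ outside a set of Hausdorff
dimension zero.
\end{prop}
\begin{proof}
Fix $\tau>0$, and let $D_\tau=\{\lambda\in\Complex_+:\psi_\tau(\lambda)>0\}$.
Each ray in $\Complex_+$ meets $D_\tau$ in a half-line, so $D_\tau$ is
connected. Its boundary in $\Complex_+$ is smooth, and crosses the imaginary
axis orthogonally at $iy_\tau$, where $y_\tau=\tau/\tau_0$. On $D_\tau$ the
function
$$H(\lambda,\psi_\tau(\lambda))=\kappa_d\int_0^\tau
(\psi_s(\lambda)-\psi_\tau(\lambda))\,s^{d-2}ds$$
is harmonic. Choose $\Psi$ holomorphic with $\Re\Psi=\psi_\tau$. Then
$\Phi_r(\lambda,\psi_\tau(\lambda))$ is the maximum over $|\xi|\leq1$ of
$r^{-d}\log|s_{zV}(r\lambda)|$, with $z=\xi e^{-r\Psi(\lambda)}$. Therefore
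$$v_r(\lambda)=\Phi_r(\lambda,\psi_\tau(\lambda))
-H(\lambda,\psi_\tau(\lambda))$$
is subharmonic on each relatively compact subdomain of $D_\tau$, for large
$r$. By Lemma \ref{l:upper} these functions are locally bounded, and every
$L^1_{\loc}$ limit $v$ of a subsequence satisfies $v\leq0$.

Since $\Phi_r(iy,\zeta)=y^d\Phi_{ry}(i,\zeta/y)$, the hypothesis gives
$$\liminf_{r\rightarrow\infty}\Phi_r(iy,\zeta)\geq H(iy)-n_0y^{d-1}\zeta
=H(iy,\zeta)+O(\zeta^2),$$
where the last error is locally uniform in $y>0$. Taking
$\zeta=\psi_\tau(iy)=O(y-y_\tau)$, we obtain $v(iy)\geq-C(y-y_\tau)^2$ as
$y\downarrow y_\tau$. By Hopf's lemma, $v\equiv0$. Thus $v_r\rightarrow0$ in
$L^1_{\loc}(D_\tau)$.

Given $\lambda_0\in\Complex_+$ and $\epsilon>0$, choose $\tau$ so that
$\psi_\tau(\lambda_0)$ is positive and very small. Near $\lambda_0$ we then
have
$$H(\lambda)-\epsilon+v_r(\lambda)\leq\Phi_r(\lambda,\psi_\tau(\lambda))
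\leq\Phi_r(\lambda,0)\leq H(\lambda)+\epsilon_r.$$
Covering a compact set by finitely many such neighborhoods shows that
$\Phi_r(\cdot,0)\rightarrow H$ in $L^1_{\loc}(\Complex_+)$. Proposition
\ref{p:family} now applies.
\end{proof}

\section{Real potentials on the imaginary axis}\label{s:real}

In this section $\|V\|_\infty\leq1$, $t$ is large, and $\|\cdot\|$ without a
subscript refers to $L^2(B)$. We write $T=T(it)$,
$\sigma_\ell=\sigma_\ell(it)$, and $M=G_0(-it)$. The non-zero eigenvalues of
$VM$, repeated with algebraic multiplicity, are denoted by $\mu_j(V)$.

Put $\phi_\ell(s)=s^{1-d/2}I_\nu(ts)$. Let $\hh_L\subset L^2(B)$ be spanned
by the functions $\phi_\ell(|x|)Y(x/|x|)$, where $Y$ is a spherical harmonic
of degree $\ell\leq L$. Let $\Pi_L$ be the orthogonal projection onto
$\hh_L$. The elements of $\hh_L$ solve $\Delta u=t^2u$. As $d$ is odd,
(\ref{eq:Tkernel}) shows that $T$ is self-adjoint, with eigenvalue
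$\pm\sigma_\ell$ on $\phi_\ell Y$.

The function $\phi_\ell$ is increasing, and
$\phi_\ell'/\phi_\ell=\ell/s+tI_{\nu+1}(ts)/I_\nu(ts)$. Hence
\begin{equation}\label{eq:logder}
0\leq\phi_\ell'(s)/\phi_\ell(s)\leq5t
\quad\text{for } s\geq1/2,\ \ell\leq2t.
\end{equation}
With (\ref{eq:IK}), this gives
\begin{equation}\label{eq:sigma}
\log\sigma_\ell=t\psi_{\ell/t}(i)+O(\log t)\quad\text{for }\ell\leq2t.
\end{equation}
Using also the maximum principle, we see that on $\hh_{2t}$ the norms of
$L^2(B)$, $L^2(\partial B)$ and $L^\infty(B)$ are comparable up to powers of
$t$.

\begin{lemma}\label{l:split}
Fix $\tau>\tau_0$. For large $t$, the operator $G_\tau=M-T\Pi_{\tau t}$
satisfies $0\leq G_\tau\leq2t^{-2}$, and $(-\Delta+t^2)G_\tau f=f$ in $B$.
\end{lemma}
\begin{proof}
We have $G_\tau=G_0(it)+T(I-\Pi_{\tau t})$. On the harmonics of degree
$\ell$, the kernel of $G_0(it)$ is that of the Dirichlet resolvent of $B$,
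which is a positive operator, plus
$(K_\nu(t)/I_\nu(t))\phi_\ell(s)\phi_\ell(s')$. The kernel of $T$ is
$\pm\pi\phi_\ell(s)\phi_\ell(s')$. For $\ell>\tau t$ we have
$\psi_\nu(it)\leq-ct$. So $\pi I_\nu(t)\leq K_\nu(t)$ by (\ref{eq:IK}), and
$\sigma_\ell\leq Ce^{-ct}$ by (\ref{eq:sigmaupper}). This proves the bounds.
The last assertion holds because $-\Delta+t^2$ annihilates the range of $T$.
\end{proof}

\subsection{Indefinite forms}\label{s:forms}

In this subsection $V$ and $M$ may be any bounded self-adjoint operators on
a separable Hilbert space, with $M$ compact. The operator $\kk=VM$ is
symmetric for the form $[u,v]=\langle Mu,v\rangle$. We write $\ind_\pm A$
for the largest dimension of a subspace on which $\pm A$ is positive
definite.

\begin{lemma}\label{l:inertia}
For $\eta>0$, the number of eigenvalues of $\kk$ of modulus greater than
$\eta$ is at most $\ind_-M+\ind_+(MVMVM-\eta^2M)$.
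\end{lemma}
\begin{proof}
Let $X$ be the sum of the corresponding root spaces, and $P$ its Riesz
projection. Since $M\kk=\kk^*M$, we have $MP=P^*M$. If $u\in X$ and
$[u,X]=0$, then $\langle Mu,v\rangle=[u,Pv]=0$ for all $v$. So $\kk u=0$,
and $u=0$. Thus $[\cdot,\cdot]$ is non-degenerate on $X$.

It follows that the forms $[(\kk^2-s)u,u]$, $0\leq s\leq\eta^2$, are
non-degenerate on $X$, and all have the same signature. For $s=0$ the form
is $[\kk u,\kk u]$, which is congruent to $[u,u]$. So the positive index of
$[\cdot,\cdot]$ on $X$ is at most $\ind_+(MVMVM-\eta^2M)$. Its negative
index is at most $\ind_-M$.
\end{proof}

\begin{lemma}\label{l:model}
Suppose $M=G+\Gamma$, where $G\geq0$, $\|V\|\|G\|<1/4$, and $\Gamma$ has
rank at most $n$. Let
$$f(z)=\det\big(I+z(I+zVG)^{-1}V\Gamma\big).$$
There is a polynomial $p$ of degree at most $12n$, with $p(0)=1$, such that
\begin{equation}\label{eq:model}
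(2+|z|)^{-Cn}|p(z)|\leq|f(z)|\leq(2+|z|)^{Cn}|p(z)|
\end{equation}
both for $|z|\leq2$ and for all $z\in i\Real$. Here $C$ is absolute. The
operator $VM$ has at most $12n$ eigenvalues $\mu_j$ with $|\mu_j|\geq1$, and
$\log\mathfrak m(p)=\sum\log_+|\mu_j|$.
\end{lemma}
\begin{proof}
Suppose first that the space is finite dimensional and that $V$, $G$ and $M$
are invertible. Then $f(z)=\prod(1+z\mu_j)/\prod(1+zs_j)$, where the
eigenvalues $s_j$ of $VG$ lie in $(-1/4,1/4)$. The form $[\cdot,\cdot]$ has
at most $n$ negative squares. It vanishes on the sum of the root spaces of
$\kk$ with $\Im\mu>0$, and likewise for $\Im\mu<0$. So at most $2n$
eigenvalues are non-real.

Let $x\in\Real$ be different from all $\mu_j$ and $s_j$. The space is the
$[\cdot,\cdot]$-orthogonal sum of $X_>$, $X_<$ and $X_c$, corresponding to
the real eigenvalues greater than $x$, those less than $x$, and the non-real
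ones. On $X_>$, the form $[(\kk-x)u,u]$ has the same signature as $[u,u]$,
as we see by letting $x$ decrease to $-\infty$. On $X_<$ it has the opposite
signature. Hence
$$|\ind_+(MVM-xM)-\dim X_>|\leq3n.$$
On the other hand, $\ind_+(GVG-xG)=\#\{s_j>x\}$, and the two operators
differ by $\Gamma(VM-x)+GV\Gamma$, which has rank at most $2n$. So the
numbers of real $\mu_j>x$ and of $s_j>x$ differ by at most $5n$. The same is
true for the eigenvalues less than $x$.

Let $p$ be the product of the factors $1+z\mu_j$ for which $\mu_j$ is
non-real or $|\mu_j|>1/4$. Its degree is at most $12n$, and
$$\log\Big|\frac{f(z)}{p(z)}\Big|=\sum_\pm\int_0^{1/4}
\Delta_\pm(x)\,\partial_x\log|1\pm zx|\,dx.$$
Here $\Delta_\pm(x)$ is the number of $\mu_j$ in $\pm(x,1/4]$ minus the
number of $s_j$ there, so $|\Delta_\pm|\leq10n$. For the values of $z$ in
question, the variation of $\log|1\pm zx|$ on $[0,1/4]$ is at most
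$C\log(2+|z|)$. This proves (\ref{eq:model}).

In general, compress $V$ and $G$ to an increasing sequence of finite
dimensional subspaces which contain the range of $\Gamma$ and have dense
union. Perturb the compressions slightly to obtain invertibility. Since $G$
is compact and $VG$ has real spectrum, the resulting determinants converge
to $f(z)$ for the values of $z$ in question. The polynomials have bounded
coefficients, so a subsequence converges, and (\ref{eq:model}) passes to the
limit. Finally, (\ref{eq:model}) shows that $p$ and $f$ have the same zeros
in $|z|<2$, with the same multiplicities. These zeros are the points
$-1/\mu_j$ in that disc.
\end{proof}

\subsection{Lower bounds on a determinant}\label{s:lbd}

We return to $M=G_0(-it)$. The next proposition uses neither (A1) nor (A2).

\begin{prop}\label{p:compare}
Let $V$ be real, let $F\subset\Omega_V$ be compact, and let $W=1_F$. For
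large $t$,
$$\sum\log_+|\mu_j(V)|\geq\sum\log_+|\mu_j(W)|-Ct^{d-1}\log t.$$
\end{prop}
\begin{proof}
Let $\Pi=\Pi_{2t}$, $\Gamma=T\Pi$ and $G=M-\Gamma$. Lemma \ref{l:split}
applies to $G$, and $n=\rank\Gamma=O(t^{d-1})$. For a potential $Q$ such
that $I+QG$ is invertible, set
$$f(Q)=\det\big(I+(I+QG)^{-1}Q\Gamma\big)
=\det\nolimits_{\hh_{2t}}\big(I+\Gamma A(Q)\big),$$
where $A(Q)=\Pi Q(I+GQ)^{-1}\Pi$.

By Lemma \ref{l:model} and (\ref{eq:poly}), there is an $h\in[0,1]$ with
\begin{equation}\label{eq:step1}
\log|f(hW)|\geq\sum\log_+|\mu_j(W)|-Cn.
\end{equation}
In particular $I+hWM$ is invertible. The operators $M_h=M(I+hWM)^{-1}$ and
$G_h=G(I+hWG)^{-1}$ are compact and self-adjoint, and $0\leq G_h\leq\|G\|$.
Their difference is $(I+hMW)^{-1}\Gamma(I+hWG)^{-1}$, which has rank $n$. We
have
$$I+(zV+hW)M=(I+zVM_h)(I+hWM),$$
and similarly with $G$ in place of $M$. Hence $f(zV+hW)=f(hW)f_h(z)$, where
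$f_h$ is the determinant of Lemma \ref{l:model} for $V$, $M_h$ and $G_h$.
Put $\beta=t^{2d+2}$. By that lemma and (\ref{eq:poly}), there is a
$z\in i[\beta,2\beta]$ such that
\begin{equation}\label{eq:step2}
\log|f(zV+hW)|\geq\log|f(hW)|-Cn\log t.
\end{equation}
A third application of the lemma gives, for this $z$,
\begin{equation}\label{eq:step3}
\log|f(zV)|\leq\sum\log_+|\mu_j(V)|+Cn\log t.
\end{equation}
In view of (\ref{eq:step1})--(\ref{eq:step3}), it remains to show that
$|f(zV+hW)-f(zV)|\leq1$.

Let $Q_1=zV+hW$ and $Q_0=zV$. The operators $I+G^{1/2}Q_kG^{1/2}$ have real
part at least $I$. So $(I+GQ_k)^{-1}$ and $(I+Q_kG)^{-1}$ have norm at most
$C\beta$. Moreover,
\begin{equation}\label{eq:Adiff}
A(Q_1)-A(Q_0)=h\,\Pi(I+Q_0G)^{-1}W(I+GQ_1)^{-1}\Pi.
\end{equation}
If $w\in\hh_{2t}$, then $u=(I+GQ_1)^{-1}w$ solves $(-\Delta+t^2+Q_1)u=0$ in
$B$. Choose a neighborhood of $F$ in $\Omega_V$ on which $|V|\geq c_0>0$.
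Let $\chi$ be a real Lipschitz function compactly supported in the part of
it where $V>0$, or in the part where $V<0$. Multiply the equation by
$\chi^2\bar u$, integrate, and add the absolute values of the real and
imaginary parts. This gives
$$\|\chi\nabla u\|^2+c_0\beta\|\chi u\|^2
\leq4\|\chi\nabla u\|\,\|u\nabla\chi\|,$$
and so $c_0\beta\|\chi u\|^2\leq4\|u\nabla\chi\|^2$. Apply this successively
to nested neighborhoods of $F$, spaced $4(c_0\beta)^{-1/2}$ apart. Each step
gains a factor $1/2$, so $\|Wu\|\leq Ce^{-c\sqrt\beta}\|u\|$.

By (\ref{eq:Adiff}), $\|A(Q_1)-A(Q_0)\|\leq e^{-ct^{d+1}}$. The $n\times n$
matrices $\Gamma$ and $A(Q_k)$ have norm at most $e^{Ct}$. The two
determinants therefore differ by at most $e^{Ct^d-ct^{d+1}}$, which is less
than $1$.
\end{proof}

\begin{lemma}\label{l:observe}
Assume (A2), and let $\delta>0$. There is a compact set $F\subset\Omega_V$
with the following property. For large $t$,
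$$\|u\|_{L^2(F)}\geq e^{-\delta t}\|u\|$$
for all $u$ in a subspace of $\hh_{2t}$ of codimension at most
$\delta t^{d-1}$.
\end{lemma}
\begin{proof}
Let $\delta'>0$ be small. Choose $\rho\in(1-\delta',1)$ and a compact set
$\Sigma\subset\Sphere^{d-1}$ such that $|\Sigma|\geq1-\delta'$ and
$\rho\Sigma\subset\Omega_V$. Let $F$ be a compact neighborhood of
$\rho\Sigma$ in $\Omega_V$. Let $S$ be the shell
$\rho\leq|x|\leq\rho+1/t$, and let $S'$ be the part of it where
$x/|x|\notin\Sigma$. For large $t$, $S\setminus S'\subset F$.

Give $\hh_{2t}$ the inner product of $L^2(S)$. By the addition theorem for
spherical harmonics, the form $\int_{S'}|u|^2$ has trace at most
$\delta'\dim\hh_{2t}$. So $\|u\|^2_{L^2(F)}\geq\frac12\|u\|^2_{L^2(S)}$ on a
subspace of codimension at most $2\delta'\dim\hh_{2t}$. By
(\ref{eq:logder}), $\|u\|^2_{L^2(S)}\geq ct^{-1}e^{-10\delta't}\|u\|^2$ on
$\hh_{2t}$. Taking $\delta'$ small enough proves the lemma.
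\end{proof}

\begin{prop}\label{p:total}
If $V$ is real and satisfies (A2), then
$$\sum\log_+|\mu_j(V)|\geq(H(i)-o(1))\,t^d.$$
\end{prop}
\begin{proof}
Take $F$ from Lemma \ref{l:observe}, and let $W$, $\Pi$, $\Gamma$ and $G$ be
as in Proposition \ref{p:compare}. Write $s_j(\cdot)$ for singular values.
The $\mu_j(W)$ are the non-zero eigenvalues of the self-adjoint operator
$WMW$, and $\|WGW\|\leq1$. Hence
$$\sum\log_+|\mu_j(W)|\geq\sum\log_+s_j(W\Gamma W)-Ct^{d-1}.$$
The non-zero singular values of $W\Gamma W$ are those of $D\Gamma D$, where
$D=(\Pi W\Pi)^{1/2}$ acts on $\hh_{2t}$. By Lemma \ref{l:observe}, we can
change $D$ by an operator of rank $m\leq\delta t^{d-1}$ so that its inverse
has norm at most $e^{\delta t}$. Therefore
$s_j(D\Gamma D)\geq e^{-2\delta t}s_{j+2m}(\Gamma)$. Using (\ref{eq:sigma}),
$$\sum\log_+s_j(W\Gamma W)\geq\sum_{\ell\leq2t}m_\ell\log_+\sigma_\ell
-C\delta t^d=(H(i)-C\delta+o(1))\,t^d,$$
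with $C$ independent of $\delta$. Apply Proposition \ref{p:compare}, and let
$\delta\rightarrow0$.
\end{proof}

\subsection{The number of large eigenvalues}\label{s:count}

Throughout this subsection $t\leq L\leq2t$, and constants which multiply
$\epsilon$ depend only on $d$.

\begin{lemma}\label{l:concentrate}
Let $U\subset\Real^d$ be open, let $\Sigma\subset U\cap\Sphere^{d-1}$ be
compact, and let $\epsilon>0$ be small. There is a $c>0$ with the following
property. For large $t$, there is a subspace of $\hh_L$ of dimension at
least $(|\Sigma|-C\epsilon)\dim\hh_L$ on which
$\|u\|_{L^2(B\setminus U)}\leq e^{-ct}\|u\|$.
\end{lemma}
\begin{proof}
Choose a neighborhood $O$ of $\Sigma$ in the sphere with
$\overline O\subset U$. Choose a polynomial $q$, of degree $k\geq1$, with
$q\geq1$ on $\Sigma$ and $|q|\leq1/2$ on $\Sphere^{d-1}\setminus O$. Let
$m=\lfloor\epsilon t/k\rfloor$.

On the space of spherical polynomials of degree at most $L-\epsilon t$, the
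compression of $1_\Sigma$ has eigenvalues in $[0,1]$ with mean $|\Sigma|$.
So $\int_\Sigma|p|^2\geq\epsilon\int|p|^2$ on a subspace of dimension at
least $(|\Sigma|-C\epsilon)\dim\hh_L$. For $p$ in this subspace, let
$u\in\hh_L$ have boundary values $q^mp$. Then
$\int_{\partial B}|u|^2\geq\epsilon\int|p|^2$. Hence, on
$\Sphere^{d-1}\setminus O$, we have $|u|\leq2^{-m}\sup|p|\leq e^{-ct}\|u\|$.

Let $c_1>0$ be less than the distance from $\overline O$ to the complement
of $U$, and let $x\in B\setminus U$. Apply the maximum principle for
$-\Delta+t^2$ on $\{y\in B:|y-x|<c_1\}$, with the barrier
$$\sup_{\Sphere^{d-1}\setminus O}|u|+\sup_B|u|\;
\frac{\sum_{j=1}^d\cosh(t(y_j-x_j))}{\cosh(c_1t/\sqrt d)}.$$
This gives $|u(x)|\leq e^{-ct}\|u\|$, with a smaller $c$.
\end{proof}

\begin{lemma}\label{l:nondeg}
Let $V$ be real and satisfy (A1) and (A2), and let $\epsilon>0$ be small.
For large $t$, there is a subspace $Y\subset\hh_L$ of codimension at most
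$C\epsilon t^{d-1}$ such that $\|\Pi_LVb\|\geq e^{-\epsilon t}\|b\|$ for
$b\in Y$.
\end{lemma}
\begin{proof}
By (A1), there are open sets $U_\pm$ on which $\pm V\geq0$, and compact sets
$\Sigma_\pm\subset U_\pm\cap\Sphere^{d-1}$ with
$|\Sigma_+|+|\Sigma_-|\geq1-\epsilon$. Let $Y_\pm$ and $c$ be given by Lemma
\ref{l:concentrate}. Apply Lemma \ref{l:observe} with
$\delta<\min(c,\epsilon/2)$. If $u\in Y_\pm$ also lies in the subspace of
that lemma, then for large $t$
$$\pm\int V|u|^2\geq\int|V||u|^2-2\|u\|^2_{L^2(B\setminus U_\pm)}
\geq\big(e^{-2\delta t}\min_F|V|-2e^{-2ct}\big)\|u\|^2
\geq e^{-\epsilon t}\|u\|^2.$$
By the min-max principle, $\pm\Pi_LV\Pi_L$ has at least
$(|\Sigma_\pm|-C\epsilon)\dim\hh_L$ eigenvalues which are at least
$e^{-\epsilon t}$. Let $Y$ be spanned by the corresponding eigenvectors, for
both signs.
\end{proof}

\begin{prop}\label{p:count}
Let $V$ be real and satisfy (A1) and (A2), and let $\epsilon>0$ be small.
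For large $t$,
$$\#\{j:|\mu_j(V)|>e^{2\epsilon t}\}\leq(n_0+C\epsilon)\,t^{d-1}.$$
\end{prop}
\begin{proof}
Put $\eta=e^{2\epsilon t}$. By (\ref{eq:sigma}), we can choose
$L=(\tau_0-C_1\epsilon)t$, with $C_1$ absolute, so that
$\sigma_\ell\geq\eta^2$ for $\ell\leq L$. Write
$$M=G+\Gamma_1+\Gamma_2,\qquad \Gamma_1=T\Pi_L,\quad
\Gamma_2=T(\Pi_{(\tau_0+\epsilon)t}-\Pi_L).$$
Then $0\leq G\leq1$ by Lemma \ref{l:split}, and
$\rank\Gamma_2\leq C\epsilon t^{d-1}$. Let $n_\pm=\ind_\pm\Gamma_1$, so that
$n_++n_-\leq(n_0+o(1))t^{d-1}$. Clearly
$\ind_-M\leq n_-+C\epsilon t^{d-1}$. By Lemma \ref{l:inertia}, it is enough
to show that
\begin{equation}\label{eq:posindex}
\ind_+(MVMVM-\eta^2M)\leq n_++C\epsilon t^{d-1}.
\end{equation}

Let $P_+$ be the projection onto the positive spectral subspace of
$\Gamma_1$, and let $Y$ be as in Lemma \ref{l:nondeg}. The conditions
$$\Gamma_1u\in Y,\qquad\Gamma_2u=0,\qquad\Gamma_2VMu=0,\qquad P_+VMu=0$$
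define a subspace of codimension at most $n_++C\epsilon t^{d-1}$. For $u$ in
this subspace, put $b=\Gamma_1u$, $g=Gu$, $v=Mu=g+b$ and $y=\Pi_LVv$. Then
\begin{gather*}
\langle MVv,Vv\rangle\leq\|v\|^2-\eta^2\|y\|^2,\qquad
\langle Mu,u\rangle\geq\|g\|^2-\eta^{-2}\|b\|^2,\\
e^{-\epsilon t}\|b\|\leq\|\Pi_LVb\|\leq\|y\|+\|g\|.
\end{gather*}
It follows that
\begin{align*}
\langle(MVMVM-\eta^2M)u,u\rangle
&\leq2\|g\|^2+3\|b\|^2-\eta^2(\|y\|^2+\|g\|^2)\\
&\leq(8e^{2\epsilon t}-e^{4\epsilon t})(\|y\|^2+\|g\|^2)\leq0.
\end{align*}
This proves (\ref{eq:posindex}).
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:converse} and of
Corollary \ref{c:density}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\|V\|_\infty\leq1$. By (\ref{eq:s}), the function
$z\mapsto s_{zV}(it)$ is holomorphic near the closed unit disc and equals
$1$ at $z=0$. Its zeros there are the points $-1/\mu_j(V)$, with
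multiplicity. For $\zeta>0$, Jensen's formula gives
$$t^d\,\Phi_t(i,\zeta)\geq\sum\log_+\big(e^{-\zeta t}|\mu_j(V)|\big).$$
Compare each term with $\log_+|\mu_j(V)|$. The loss is at most $\zeta t$ if
$|\mu_j|>e^{2\epsilon t}$, at most $2\epsilon t$ if
$1<|\mu_j|\leq e^{2\epsilon t}$, and zero otherwise. By Lemmas \ref{l:split}
and \ref{l:model}, only $O(t^{d-1})$ eigenvalues have modulus greater than
$1$. Propositions \ref{p:total} and \ref{p:count} therefore give
$$\liminf_{t\rightarrow\infty}\Phi_t(i,\zeta)
\geq H(i)-(n_0+C\epsilon)\zeta-C\epsilon.$$
Letting $\epsilon\rightarrow0$ proves (\ref{eq:axis}), and Proposition
\ref{p:propagate} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Here $V$ is any bounded complex potential. Let $\Gamma=T\Pi_{2t}$. By
(\ref{eq:s}), (\ref{eq:sigmaupper}) and Weyl's inequality,
$$2\log|s_V(it)|\leq\log\det(I+\Gamma|V|^2\Gamma)+O(t^{d-1}).$$
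The potential vanishes in a neighborhood $U$ of a spherical cap. By Lemma
\ref{l:concentrate}, there is a subspace $Y\subset\hh_t$, of dimension at
least $ct^{d-1}$, on which $\|Vu\|\leq\gamma\|u\|$ with $\gamma=e^{-ct}$. If
$P$ is the orthogonal projection onto $Y$, then
$|V|^2\leq C(I-(1-\gamma^2)P)$. So the last determinant is at most
$$\det(I+C\Gamma^2)\;\det\nolimits_Y\Big(I-(1-\gamma^2)
P\frac{C\Gamma^2}{I+C\Gamma^2}P\Big).$$
By (\ref{eq:sigma}), the logarithm of the first factor is
$(2H(i)+o(1))t^d$. Since $\tau_0>1$, we have $|\Gamma|\geq e^{ct}$ on
$\hh_t$, so the second factor is at most $e^{-ct^d}$. Thus
$\log|s_V(it)|\leq(H(i)-c)t^d$ for large $t$.

Let $u_r$ be as in Lemma \ref{l:criterion}. On a small disc about $i$ we
have $u_r\leq H(i)+c/8$, and on its vertical diameter $u_r\leq H(i)-c/2$. By
the two constants theorem, $u_r\leq H(i)-c/8$ on a fixed smaller disc. Hence
$u_r$ does not converge to $H$, and (\ref{eq:weyl}) fails.
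\end{proof}

\begin{proof}[Proof of Corollary \ref{c:density}]
By Theorem \ref{thm:main}, some real multiple $V_0$ of the smooth function
$1_B\exp(-1/(1-|x|^2))$ satisfies (\ref{eq:weyl}). Let $V$ be smooth and
supported in $\overline B$. By Theorem \ref{thm:lines}, $V_0+z(V-V_0)$
satisfies (\ref{eq:weyl}) for a sequence of real numbers $z$ tending to $1$.
These potentials converge to $V$ in $C^\infty$, and they are real if $V$ is.
\end{proof}

\end{document}
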